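\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[citecolor=blue, colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{remark}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\WP}{\mathbb{W}\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

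\begin{document}

\title[A sharp bound for K3 fibred Calabi-Yau threefolds]{A sharp bound on the total Betti number of K3 fibred Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is conjectured that every Calabi-Yau threefold satisfies $h^{1,1}+h^{2,1}\leq 502$. We prove this for threefolds fibred by K3 surfaces, with any polarizing lattice and any monodromy on the algebraic cycles, provided that on a very general deformation each singular fibre is semistable or has finite monodromy. We also show that equality forces the Hodge numbers to be $(11,491)$, $(251,251)$ or $(491,11)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Calabi-Yau threefolds that arise as hypersurfaces in toric varieties were enumerated by Kreuzer and Skarke \cite{KS}. Their Hodge numbers satisfy
\begin{equation}\label{eq:502}
h^{1,1}+h^{2,1}\leq 502,
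\end{equation}
with equality for exactly three pairs: $(11,491)$, $(251,251)$ and $(491,11)$. Inequality \eqref{eq:502} says that the sum of the Betti numbers is at most $1008$, and a conjecture of Esser, Totaro and Wang \cite{ETW} predicts that it holds for every Calabi-Yau threefold. The purpose of this paper is to prove it, with its three equality cases, for a large class of K3 fibred threefolds that is defined without reference to an ambient space.

Our starting point is the work of Doran, Harder, Novoseltsev and Thompson \cite{DHNT}, who studied the action of monodromy on the N\'eron-Severi lattice in families of K3 surfaces and applied it to K3 fibrations on Calabi-Yau threefolds. In \cite{DHNT2}\cite{DHNT3} they went on to classify such threefolds and compute their Hodge numbers, when the fibres are polarized by one of the rank $19$ lattices $M_n$. There the period map is a cover of a modular curve and the singular fibres can be listed. No such description is available for a general lattice, so it is natural to ask how much of the topology of the threefold can be controlled by monodromy and periods alone.

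The Hodge numbers of K3 fibred Calabi-Yau threefolds are known to be bounded, by the theorem of Engel, Filipazzi, Greer, Mauri and Svaldi \cite{EFGMS}, but that theorem gives no numerical bound. Xu \cite{Xu} has studied boundedness of the Picard number without a fibration. Explicit bounds have mostly been sought for elliptic threefolds, where Taylor \cite{Tay} and Kim, Vafa and Xu \cite{KVX} gave physical arguments for $h^{2,1}\leq 491$ and $h^{1,1}\leq 491$ respectively; see \cite{Lee} for a survey that includes rigorous results. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f\colon X\to\Proj^1$ be a K3 fibration on a Calabi-Yau threefold that is very general in its deformation family. Suppose that every singular fibre of $f$ either has finite local monodromy or is semistable. Then
\[h^{1,1}(X)+h^{2,1}(X)\leq 502.\]
If equality holds, then a very general fibre has transcendental lattice $H^2\oplus E_8$ and $(h^{1,1},h^{2,1})$ is $(11,491)$, $(251,251)$ or $(491,11)$.
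\end{theorem}

The bound is attained (Example \ref{ex:sharp}). We assume nothing about the lattice of the fibres, the monodromy on it, or the existence of sections. The fibres with finite monodromy may be reducible and non-reduced; in the extremal cases they can have $241$ components. However, the theorem stops short of all K3 fibrations: we do not treat fibres that have infinite monodromy without being semistable, such as the analogues of Kodaira's $I_n^*$ (see Remark \ref{rem:open}).

\medskip

The paper is organized as follows. In Section \ref{sect:threefolds} we write the total Betti number of $X$ as $48-4r+\sum w_p$, where $r$ is the transcendental rank of a very general fibre and $w_p$ is a local term (Proposition \ref{prop:betti}). The canonical bundle formula reads $\deg\lambda+\sum b_p=2$, where $\lambda$ is the Hodge bundle. Theorem \ref{thm:main} amounts to showing that each unit on the left hand side of this formula accounts for at most $480+2r$ in the sum $\sum w_p$.

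Section \ref{sect:finite} does this for the terms $b_p$. Its main tool is Proposition \ref{prop:components}, which bounds the number of components of a fibre in terms of the fixed loci of an automorphism of a K3 surface, in the spirit of the McKay correspondence of Ito and Reid \cite{IR}. The outcome is Theorem \ref{thm:local}, in which equality singles out an automorphism of order $42$.

Section \ref{sect:hodge} does the same for $\deg\lambda$, by combining two inequalities. The first uses the quasi-pullbacks of Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{BKPS}; automorphic forms were also used to count singular fibres by Jorgenson and Todorov \cite{JT}. It misses the vanishing cycles that are responsible for monodromy on the N\'eron-Severi lattice. The second sees all vanishing cycles, at the price of a larger constant. It comes from Kudla's Green function \cite{Kud}, and may be viewed as the modularity of Noether-Lefschetz numbers \cite{MP} evaluated at $\tau=i$, a device familiar from the modular bootstrap \cite{Hel}. A convex combination of the two gives Theorem \ref{thm:global}.

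Finally, in Section \ref{sect:application} we put these results together to prove Theorem \ref{thm:main}.

\section{Threefolds fibred by K3 surfaces}\label{sect:threefolds}

A \emph{Calabi-Yau threefold} is a smooth complex projective threefold $X$ with a nowhere vanishing $3$-form $\Omega$ and $H^1(X,\mathcal{O}_X)=0$. A \emph{K3 fibration} is a morphism $f\colon X\to\Proj^1$ whose general fibre is a K3 surface. A singular fibre is \emph{semistable} if it is reduced with simple normal crossings. We write $H$ for the hyperbolic plane and take root lattices to be negative definite; a \emph{root} is a vector of square $-2$.

Let $\Lambda$ be the second integral cohomology of a very general fibre, let $N$ be its N\'eron-Severi lattice, and let $T=N^\perp$. Put $r=\rank T$, so that $2\leq r\leq 21$. Fix an ample class on $X$ and let $h\in N$ be its restriction. Monodromy preserves $N$, $T$ and $h$, so it acts on $N$ through a finite group. For $p\in\Proj^1$, let $n_p$ be the number of irreducible components of the fibre $X_p$, let $\gamma_p$ be the local monodromy, and let $d_T(p)$ and $d_N(p)$ be the ranks of $\gamma_p-1$ on $T$ and on $N$.

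\subsection{The total Betti number}

The fibration $f$ extends to all small deformations of $X$. Indeed, $f^*\mathcal{O}(1)$ deforms because $H^2(X,\mathcal{O}_X)=0$. Its sections deform because $H^1(X,f^*\mathcal{O}(1))=0$, the sheaf $R^1f_*\mathcal{O}_X\cong R^1f_*\omega_X$ being torsion free of rank zero. From now on $X$ is very general and its singular fibres are as in Theorem \ref{thm:main}.

\begin{lemma}\label{lemma:general}
$H^3(X,\Q)$ has no nonzero Hodge substructure or quotient of type $\{(2,1),(1,2)\}$. Every resolution of a component of a fibre has irregularity zero.
\end{lemma}

\begin{proof}
As $X$ is very general, such a substructure stays orthogonal to $H^{3,0}$ over the whole Kuranishi space. This space is smooth and the derivatives of $\Omega$ along it span $F^2$. So the substructure is orthogonal to $F^2$ and to its conjugate, and is therefore zero.

Since $R^3f_*\Q$ is generically zero, the decomposition theorem shows that $H^3(X)\to H^3(X_p)$ is surjective. The group $H^3(X_p)$ in turn surjects onto $\bigoplus H^3(\tilde D)$, summed over resolutions $\tilde D$ of the components. These have type $\{(2,1),(1,2)\}$, so they vanish.
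\end{proof}

\begin{proposition}\label{prop:betti}
Define $w_p=d_T(p)-d_N(p)+2(n_p-1)$. Then
\[2\bigl(h^{1,1}(X)+h^{2,1}(X)\bigr)+4=48-4r+\sum_p w_p.\]
\end{proposition}

\begin{proof}
Let $j$ be the inclusion of the smooth locus of $f$ in $\Proj^1$ and let $\rho$ be the rank of the monodromy invariant part of $N$. There are no invariants in $T$, since $h^{2,0}(X)=0$. By the decomposition theorem and relative hard Lefschetz, $Rf_*\Q$ is the sum of $\Q$, $j_*\Lambda_\Q[-2]$, $\Q[-4]$, and skyscraper sheaves of dimensions $n_p-1$, $b_3(X_p)$, $n_p-1$ in degrees $2$, $3$, $4$. Hence
\[b_2(X)=1+\rho+\sum(n_p-1).\]

The summands $H^3(X_p)$ and $H^1(\Proj^1,j_*N_\Q)$ of $H^3(X)$ have no $(3,0)$ part, so they vanish by Lemma \ref{lemma:general}. Computing the Euler characteristics of $j_*N_\Q$ and $j_*T_\Q$ now gives
\[\sum d_N(p)=2(22-r-\rho),\qquad b_3(X)=\sum d_T(p)-2r.\]
The result follows by substituting into $2+2b_2+b_3$.
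\end{proof}

\begin{ex}
The mirror quintic has an $M_2$-polarized fibration \cite{DHNT}, for which $r=3$. By \cite{DHNT2} it has five nodal fibres, a semistable fibre with $52$ components, and a fibre with $31$ components and monodromy of order $4$. The formula reads $208=36+5+104+63$.
\end{ex}

\subsection{The Hodge bundle}\label{sect:hodgebundle}

Suppose that $\gamma_p$ has finite order, and let $t$ be an affine coordinate on $\Proj^1$ centred at $p$. After a base change $t=s^M$, the smooth fibres extend to a polarized family $\calY\to U$ over a Zariski neighbourhood of $s=0$, whose central fibre $Y_0$ is a K3 surface with at worst rational double points \cite[Chapters 5 and 6]{Huy}. This extension is unique, so the Galois group $G=\langle g\rangle$ acts on it, where $g^*s=e^{2\pi i/M}s$. After dividing by the kernel we may assume that $G$ acts faithfully on $Y_0$. It then acts on the minimal resolution $S$ of $Y_0$.

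There is a unique rational number $c_p$ such that
\[\Omega=s^{Mc_p}\,\frac{ds}{s}\wedge\omega,\]
with $\omega$ a generator of the relative dualizing sheaf of $\calY$. Thus $g^*\omega=e^{-2\pi ic_p}\omega$. If $v$ is a divisorial valuation over $X$ with $v(t)>0$, and $\tilde v$ is an extension of $v$ to $\calY$, then the log discrepancies satisfy
\begin{equation}\label{eq:discrepancy}
A_X(v)=c_p\,v(t)+A_{(\calY,Y_0)}(\tilde v).
\end{equation}
The pair $(\calY,Y_0)$ is plt by inversion of adjunction \cite[Theorem 5.50]{KM}. So $c_p\in(0,1]$ is the log canonical threshold of $X_p$, and exactly one divisor computes it.

For a semistable fibre put $c_p=1$. In all cases put $b_p=1-c_p$. Then $t^{b_p}\Omega/dt$ generates the canonical extension of the Hodge bundle $\lambda$, after a base change that makes the monodromy unipotent. We regard $\lambda$ as a $\Q$-line bundle on $\Proj^1$. Counting the zeros and poles of $\Omega/dt$ gives the canonical bundle formula
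\begin{equation}\label{eq:cbf}
\deg\lambda+\sum_p b_p=2.
\end{equation}
Here $\deg\lambda\geq 0$, with equality exactly when the period map is constant.

For $v\in\Lambda\setminus N$ and $\gamma_p$ of finite order, let $\ord_p(v)\in\Q_{\geq 0}$ be the order of vanishing in $t$ of the period $\langle v,t^{b_p}\Omega/dt\rangle$. It depends only on the class of $v$ in $\Lambda/N$.

\subsection{Semistable fibres}\label{sect:semistable}

A semistable fibre is a Kulikov surface of type II or III. By Friedman and Scattone \cite{FS}, its monodromy is unipotent and
\[(\log\gamma_p)(x)=\langle x,\nu\rangle e-\langle x,e\rangle\nu,\]
where $e\in T$ is primitive isotropic and $\nu\in e^\perp\cap T$. In type II we may take $\nu=\ell e'$, where $e,e'$ span a primitive isotropic plane and $\ell=n_p-1$ is the number of double curves. In type III, $\nu^2=2n_p-4$ is the number of triple points, and we write $|\nu|$ for its square root. Therefore
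\begin{equation}\label{eq:wss}
w_p=2\ell+2\quad\text{(type II)},\qquad w_p=\nu^2+4\quad\text{(type III)}.
\end{equation}

\section{Fibres with finite monodromy}\label{sect:finite}

In this section $\gamma_p$ has finite order, and we drop the subscript from $n_p$, $c_p$ and $b_p$. Let $m$ be the denominator of $c$ and write $M=km$, so that $g^m$ is a symplectic automorphism of $S$ of order $k$. The limit period is an eigenvector in $T_\C$ whose eigenvalue has order $m$. Hence $\varphi(m)\leq r$, where $\varphi$ is Euler's function.

\subsection{Components and fixed loci}

Let $A$ be the largest integer less than $1/c$, and let $1\leq a\leq A$. Along a component of $\Fix(g^a)\subset S$, write the eigenvalues of $g^a$ on local coordinates as $e^{2\pi i\alpha},e^{2\pi i\beta}$ with $0\leq\alpha,\beta<1$. Then $ac+\alpha+\beta$ is $1$ or $2$. We call the component \emph{junior} in the first case and \emph{senior} in the second. Fixed curves are always junior.

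\begin{proposition}\label{prop:components}
Let $J(a)$ be the number of $G$-orbits of junior components of $\Fix(g^a)$. Then
\[n\leq\epsilon+\sum_{a=1}^{A}J(a),\]
where $\epsilon=1$ if $c=1/M$ and $\epsilon=0$ otherwise.
\end{proposition}

\begin{proof}
We first degenerate to an isotrivial family. Let $\calY'$ be the pull-back of $\calY$ by the map $(s,u)\mapsto su$, with $G$ acting trivially on $u$. The quotient $\calX'=\calY'/G$ lies over an open subset $V$ of the $(t,u)$-plane containing both axes. Its fibre over $u=0$ is $(Y_0\times\mathbb{A}^1)/G$, and over $u\neq0$ it is birational to $X\times\C^\times$. Since $G$ acts freely in codimension one, the pair $(\calX',\{u=0\})$ is plt. The invariant form
\[\Omega'=s^{Mc}\,\frac{ds}{s}\wedge du\wedge\omega\]
is therefore regular on every resolution of $\calX'$.

Let $\calX$ be a $\Q$-factorial terminal minimal model of $\calX'$ over $V$. It exists by \cite[Theorem 1.1]{HX}, because the general fibre is a K3 surface. Over $u\neq0$ it agrees in codimension one with the model obtained from $X\times\C^\times$. A divisor with centre in $\{u=0\}$, other than this fibre itself, has positive log discrepancy for the plt pair, so $\Omega'$ vanishes along it. It follows that $\Div\Omega'$ on $\calX$ is effective, relatively nef and exceptional over $\calX'$, and that it lies over the origin of $V$. By the negativity lemma it is zero.

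Thus $Z=\{u=0\}\subset\calX$ is irreducible and $(\calX,Z)$ is plt. So $Z$ is normal, and its canonical sheaf is generated by $\Omega_0=s^{Mc}(ds/s)\wedge\omega_S$. Moreover, the divisor $\{t=0\}\subset\calX$ has exactly $n$ components $D_i$, which correspond to the components of $X_p$.

We claim that the divisors $D_i|_Z$ are linearly independent. If $\sum x_iD_i|_Z=0$, then $\sum x_iD_i$ is numerically trivial on the fibre over $(0,0)$, and hence on the fibre over $(0,u)$ for general $u$. By Zariski's lemma it is a multiple of $\Div t$, and this multiple must be zero because $\Div t|_Z\neq0$. So there are at least $n$ divisorial valuations $v$ of the function field of $(S\times\mathbb{A}^1)/G$ with $v(t)>0$ and $\ord_v\Omega_0=0$.

It remains to count these. Let $a=v(t)$ and extend $v$ to a valuation $\tilde v$ on $S\times\mathbb{A}^1$, so that $\tilde v(s)=a/M$. The inertia group of $\tilde v$ has a generator that multiplies each of its eigenfunctions $\phi$ by $e^{2\pi i\tilde v(\phi)}$. Taking $\phi=s$ shows that this generator is $g^a$. So the centre of $\tilde v$ lies in $F\times\{0\}$ for some component $F$ of $\Fix(g^a)$, and the normal eigencoordinates along $F$ have valuations at least $\alpha$ and $\beta$. Hence
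\[1=1+\ord_v\Omega_0\geq ac+\alpha+\beta.\]
The right hand side is a positive integer, so equality holds. This forces $\tilde v$ to be the monomial valuation along $F\times\{0\}$ with weights $(\alpha,\beta,a/M)$. Thus $v$ is determined by $a$ and the orbit of $F$. Either $a\leq A$ and $F$ is junior, or $ac=1$ and $g^a=1$, in which case $c=1/M$.
\end{proof}

\subsection{Automorphisms of K3 surfaces}

We will use two results from the literature. By Nikulin \cite{Nik1}, a symplectic automorphism of order $2$, of order $3$, or of finite order at least $4$ has $8$, $6$, or at most $4$ fixed points respectively, and its coinvariant lattice is a negative definite sublattice of $\NS$ of rank at least $8$. By Keum \cite{Keum1}\cite{Keum2}, the order $M$ of a finite order automorphism of a complex K3 surface satisfies $\varphi(M)\leq20$, and if $M=60$ then $(k,m)=(5,12)$. The following facts are also well known.

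\begin{lemma}\label{lemma:fix}
Let $\sigma$ be a non-symplectic automorphism of $S$ of finite order $e$.
\begin{enumerate}[\textup{(}1\textup{)}]
\item $\Fix(\sigma)$ has Euler characteristic $2+\tr(\sigma|H^2)$, total Betti number at most $24$, and at most $23$ components.
\item If $\sigma$ fixes a curve of genus $\gamma\geq2$, then it fixes no other irrational curve, $e\leq6$, and $e(\gamma-1)\leq20$.
\item If $\sigma$ fixes an elliptic curve, then $e\leq12$. There is at most one such curve if $e>2$, and there are at most two if $e=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims in (1) are the Lefschetz formula and the Smith inequality, applied one prime at a time. If there were $24$ components they would all be points, and $\sigma$ would act trivially on $H^2$.

In (2), uniqueness follows from the Hodge index theorem. The image of the curve in $S/\sigma$ has self-intersection $e(2\gamma-2)$ and lies on a regular surface, so this number is at most $4\gamma+4$ by Hartshorne \cite{Har}. Thus $(e-2)(\gamma-1)\leq4$. When $e=2$, part (1) gives $\gamma\leq11$.

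In (3), the curve is a fibre of an elliptic fibration, and $\sigma$ acts on the base by $\tau\mapsto\zeta\tau$, where $\zeta$ is its eigenvalue on $\omega_S$ and has order $e$. The Weierstrass coefficients of the Jacobian are then polynomials in $\tau^e$ of degrees at most $8$ and $12$ in $\tau$, not both constant. Another fixed elliptic curve must be the fibre over $\infty$, which forces $\zeta=\zeta^{-1}$.
\end{proof}

\subsection{The local inequality}

We begin with the fibres that are closest to being log canonical.

\begin{lemma}\label{lemma:mild}
If $c=1$, then $X_p$ is irreducible and has only rational double points. If $17/18<c<1$, then $X_p$ is irreducible and its singularities are rational double points together with one exceptional unimodal singularity. The Milnor number $\mu_0$ of the latter satisfies $\mu_0\leq390\,b$, unless it has type $E_{12}$, in which case $(\mu_0,b)=(12,1/42)$.
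\end{lemma}

\begin{proof}
If $c=1$, then \eqref{eq:discrepancy} shows that $X_p$ is reduced and irreducible and that $(X,X_p)$ is plt. The first statement follows by adjunction.

Otherwise choose a point $x$ where $X_p$ has threshold $c$. By Arnold's classification \cite[\S\S15--16]{AGV}, an isolated surface singularity in $\C^3$ that is neither simple nor unimodal is adjacent to one of $J_{3,0}$, $Z_{1,0}$, $W_{1,0}$, $Q_{2,0}$, $S_{1,0}$, $U_{1,0}$, $N_{16}$ or $V_{1,0}$, so its threshold is at most $17/18$. The simple singularities and the $T_{p,q,r}$ have threshold $1$. So an isolated singularity with threshold in $(17/18,1)$ has type $E_{12}$, $E_{13}$, $Z_{11}$, $E_{14}$, $Q_{10}$, $Z_{12}$ or $W_{12}$, with $1/b=42$, $30$, $30$, $24$, $24$, $22$, $20$ respectively. The singularity at $x$ is indeed isolated. If it were not, adding general terms of high order would give isolated singularities with threshold close to $c$ and unbounded Milnor number.

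Let $\tilde D$ be the minimal resolution of the normalization of the component through $x$. As $X_p$ has trivial dualizing sheaf, $\tilde D$ carries an effective anticanonical divisor, whose support is the preimage of the non-normal locus and the irrational singularities of $X_p$. This divisor is connected, since $H^1(\tilde D,K_{\tilde D})=0$ by Lemma \ref{lemma:general}. So it lies over $x$, and the lemma follows.
\end{proof}

\begin{defn}\label{def:excess}
If $\gamma_p$ has finite order and $c_p>17/18$, let $Q_p\subset\Lambda$ be the sum of the Milnor lattices of the rational double points of $X_p$, and let $\mu_p$ be its rank. The \emph{excess} of $X_p$ is then $e_p=\max\{0,\mu_p-2d_N(p)\}$. For the other fibres with finite monodromy put $e_p=0$, and for semistable fibres put $e_p=w_p$.
\end{defn}

\begin{theorem}\label{thm:local}
Every fibre satisfies
\[w_p\leq(480+2r)\,b_p+e_p.\]
If equality holds and $b_p>0$, then $T\cong H^2\oplus E_8$, $d_N(p)=0$, and $(b_p,n_p)$ is $(1/42,1)$ or $(41/42,241)$.
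\end{theorem}

For semistable fibres there is nothing to prove. If $c>17/18$, the rank of $\gamma_p-1$ is at most the total Milnor number, so $w_p\leq\mu_0+e_p$, where $\mu_0=0$ if $c=1$. The inequality then follows from Lemma \ref{lemma:mild}, since $r\geq\varphi(42)=12$ in type $E_{12}$. Equality with $b>0$ requires type $E_{12}$ and $r=12$. Then $T$ is the Milnor lattice $H^2\oplus E_8$ of that singularity. There are no rational double points, as their vanishing cycles would be roots of $N$ orthogonal to $h$, and so $d_N(p)=0$.

For $c\leq17/18$ we use $w_p\leq r+2(n-1)$, and prove that
\begin{equation}\label{eq:goal}
2(n-1)\leq480\,b+r(2b-1).
\end{equation}
The inequality will be strict except at the very end of Section \ref{sect:pure}.

\subsubsection{The case $1/2<c\leq17/18$}

Here $A=1$ and $\epsilon=0$. Since $r\leq21$, it is enough to show that
\begin{equation}\label{eq:goal2}
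2(n-1)<522\,b-21.
\end{equation}
For $b\geq1/8$ this follows from $n\leq23$. So let $b=i/m<1/8$ in lowest terms.

Suppose that $i\geq2$. Then $m\geq17$ and $\varphi(m)=12$, $16$, $18$ or $20$, with $b\geq2/21$, $3/40$, $2/27$ or $3/50$ respectively. By Lemma \ref{lemma:fix}, $g$ fixes no irrational curve. The primitive $m$th roots of unity sum to at most $1$, so $n\leq\chi(\Fix g)\leq25-\varphi(m)$. This gives \eqref{eq:goal2} in all four cases.

Suppose that $i=1$, so that $9\leq m\leq18$. If $g$ fixes $n_0$ rational curves, the holomorphic Lefschetz formula gives
\[2\cos\pi b+\frac{n_0\cos\pi b}{2\sin^2\pi b}+\sum_{\text{junior}}\frac{1}{4\sin\pi\alpha\sin\pi\beta}=\sum_{\text{senior}}\frac{1}{4\sin\pi\alpha\sin\pi\beta},\]
where the sums are over isolated fixed points. The product $\sin\pi\alpha\sin\pi\beta$ is at most $\sin^2(\pi b/2)$ at a junior point, and at least $\sin(\pi/M)\sin(\pi b+\pi/M)$ at a senior point.

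If $k=1$ there are no junior points, and each rational curve contributes at least $4\cos^2\pi b>3$ times as much as a senior point. Hence $5n_0\leq\chi(\Fix g)\leq23$. So $n\leq4$, except that an elliptic curve may give $n=5$ when $m\leq12$. If $k=2$ or $3$, each junior point contributes more than each senior point, so fewer than half of the at most $8$ fixed points are junior. If $k\geq4$ there are at most $4$ fixed points. In each case \eqref{eq:goal2} holds.

\subsubsection{The case $1/10\leq c\leq1/2$}

Here $1\leq A\leq9$ and $2(n-1)\leq46A$. This is less than $480\,b$, because $b\geq\max\{1/2,\,1-1/A\}$.

\subsubsection{The case $c<1/10$ and $c\neq1/M$}

Now $480\,b>432$ and $\epsilon=0$, so it is enough to show that $\sum J(a)\leq216$.

Suppose first that $k=1$. Then $c=j/m$ with $j\geq2$, and the possibilities are
\begin{align*}
j=2\colon&\quad m=21,25,27,33,\\
j=3\colon&\quad m=32,34,38,40,44,50,\\
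j=5\colon&\quad m=54,66.
\end{align*}
In each of them $A\,(25-\tfrac34\varphi(m))\leq169$, and $g^a$ has order at most $6$ for at most two values of $a\leq A$. When $g^a$ has order at least $7$, the $a$th powers of the primitive $m$th roots of unity sum to at most $\varphi(m)/4$, so
\[J(a)\leq\chi(\Fix g^a)+1\leq25-\tfrac34\varphi(m).\]
Hence $\sum J(a)\leq169+2\cdot23=215$.

Suppose next that $k\geq2$, and let $\iota\in G$ be symplectic of prime order $q$. If $\iota\in\langle g^a\rangle$, which is the case whenever $q\nmid a$, then $J(a)\leq8$. For any $a$, a component of $\Fix(g^a)$ preserved by $\iota$ either contains a fixed point of $\iota$ or is an irrational curve. So at most $10$ components are preserved, and $J(a)\leq(23+10)/2<17$. Thus $\sum J(a)\leq12A$, which settles the case $A\leq18$.

If $A\geq19$, then $m\geq20$ and $\varphi(m)\leq21-8$, so $c=1/m$. Keum's theorems leave
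\[(M,m)=(40,20),\ (44,22),\ (48,24),\ (66,22),\ (42,21).\]
In the first four, $\iota\notin\langle g^a\rangle$ for exactly $2$, $5$, $1$ and $7$ values of $a$. So $\sum J(a)$ is at most $168$, $208$, $192$ and $196$ respectively, where in the fourth we use that $\iota$ has $6$ fixed points. In the last, $g^a$ has order $7$ or $21$ for every even $a\neq14$. Its fixed locus then has $\chi\leq13$ and so at most $14$ components, which gives $J(a)\leq12$. Hence $\sum J(a)\leq80+108+16=204$.

\subsubsection{The case $c=1/M<1/10$}\label{sect:pure}

Here $m=M$. An isolated fixed point is junior for exactly one of $g^a$ and $g^{m-a}$, whilst a fixed curve is junior for both. Therefore
\begin{equation}\label{eq:sym}
2(n-1)\leq\sum_{a=1}^{m-1}(b_0+b_2)\bigl(\Fix(g^a)/G\bigr).
\end{equation}
If $m\leq20$, this is at most $24(m-1)\leq480\,b$, and \eqref{eq:goal} holds strictly.

Let $m\geq21$. We split the right hand side of \eqref{eq:sym} as $\Sigma_\chi+\Sigma_1$, the sums of the Euler characteristics and of the first Betti numbers. By Lemma \ref{lemma:fix}(2) and the Hurwitz formula, no fixed curve has a quotient of genus at least $2$. So $\Fix(g^a)/G$ has total genus at most $2$, $1$ or $0$, according as $g^a$ has order $2$, order between $3$ and $12$, or larger order. This gives $\Sigma_1\leq36$ in general, $\Sigma_1\leq28$ for $m=30$, and $\Sigma_1\leq24$ for $m=42$.

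By the Lefschetz formula,
\[\Sigma_\chi=\frac1m\sum_{a=1}^{m-1}\sum_{a'=0}^{m-1}\bigl(2+\tr g^{\gcd(a,a',m)}\bigr).\]
Write the characteristic polynomial of $g$ on $H^2(S)$ as $(x-1)^{i}\prod\Phi_d(x)$, a product of cyclotomic polynomials with $d>1$. The trace of $g^x$ on the factor $\Phi_d$ is
\[\prod_{q^l\parallel d}\bigl(q^l\,[q^l\mid x]-q^{l-1}\,[q^{l-1}\mid x]\bigr),\]
where a bracket is $1$ if its condition holds and $0$ otherwise. A proportion $q^{-2l}$ of all pairs $(a,a')$ modulo $m$ is divisible by $q^l$, and the pairs with $a=0$ contribute zero on $\Phi_d$. Hence
\[\Sigma_\chi=(m-1)(2+i)+m\sum_d u(d),\qquad u(d)=\frac1d\prod_{q\mid d}(1-q).\]
One of the factors is $\Phi_m$, and $u(d)\leq\varphi(d)/6$ for all $d>1$. So
\[\Sigma_\chi\leq(m-1)(24-\varphi(m))+m\,u(m),\]
and this bound improves by at least $5m/6-1$ if $i<22-\varphi(m)$.

For $m\notin\{30,36,42\}$ the bound is at most $378$, and $378+36<480\cdot\frac{20}{21}$. For $m=36$ it is $422$, and $422+36<480\cdot\frac{35}{36}$.

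For $m=30$ and $m=42$ we have $\Phi_m(1)=1$. So if $i=22-\varphi(m)$, then the coinvariant lattice is even unimodular of signature $(2,\varphi(m)-2)$. This is impossible for $m=30$, and we get $2(n-1)\leq456-24+28<480\cdot\frac{29}{30}$.

For $m=42$ the right hand side of \eqref{eq:goal} is at least $480$, with equality only if $r=12$. If $i<10$, then $2(n-1)\leq480-34+24<480$. If $i=10$, then $S$ has transcendental lattice $H^2\oplus E_8$ and $g$ acts trivially on $\NS(S)$. By Kond\=o \cite{Kon}, $S$ is then the elliptic surface
\[y^2=x^3+\tau^5(\tau^7-1),\]
with its diagonal group of order $42$. The irrational fixed curves are $x=0$, $y=0$ and the fibre $\tau=\infty$, and all three have rational quotients. So $\Sigma_1=0$ and $2(n-1)\leq480$. Equality in Theorem \ref{thm:local} now requires $n=241$, $d_N(p)=0$ and $r=12$, in which case $T$ is the transcendental lattice of $S$. This completes the proof of Theorem \ref{thm:local}.\qed

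\section{Vanishing cycles and the Hodge bundle}\label{sect:hodge}

The aim of this section is to bound the total excess in terms of $\deg\lambda$. The link between the two is the following observation.

\begin{lemma}\label{lemma:roots}
Let $Q_p$ be as in Definition \ref{def:excess}. No root $\delta$ of $Q_p$ lies in $N$, each has $\ord_p(\delta)>0$, and $\sum_\delta\ord_p(\delta)\geq\mu_p$. Moreover, $\rank(Q_p\cap N)\leq d_N(p)$, and $Q_p\subset T$ if $d_N(p)=0$.
\end{lemma}

\begin{proof}
Vanishing cycles are orthogonal to $h$, and no root of $N$ is orthogonal to an ample class. At a rational double point with Coxeter number $\kappa$, weighted homogeneity shows that the periods of $\Omega/dt$ on vanishing cycles are $O(|t|^{1/\kappa})$, and the number of roots is $\kappa$ times the rank. Finally, $\gamma_p$ acts on $Q_p$ as a Coxeter element, so $Q_p\otimes\Q$ lies in the image of $\gamma_p-1$. This gives the last two statements.
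\end{proof}

In particular, all $e_p$ vanish if the period map is constant. For the rest of this section we assume that $\deg\lambda>0$, so that $r\geq3$. We compute degrees and orders of vanishing on a suitable finite cover of $\Proj^1$, and divide by the degree of the cover.

\subsection{Roots in the transcendental lattice}

Let $D=|\det T|$. The discriminant group of $T$ has at most $22-r$ generators. So by \cite{Nik2} there is a primitive embedding of $T$ into the even unimodular lattice $\mathrm{II}_{2,26}$, and every lattice $K$ in the genus of the orthogonal complement occurs as the complement for some such embedding.

\begin{lemma}\label{lemma:siegel}
We may choose $K$ to have at most $329$ roots, unless $D=2$ or $T\cong H^2\oplus E_8$. If $D=2$, we may choose $K$ to have at most $396$ roots.
\end{lemma}

\begin{proof}
Let $l=28-r$ be the rank of $K$. By Siegel's formula \cite{Sie}, the weighted average number of roots over the genus is
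\[\frac{\varepsilon_l}{\sqrt D}\prod_q\alpha_q,\qquad\varepsilon_l=\frac{(2\pi)^{l/2}}{\Gamma(l/2)}\leq\varepsilon_{14}<537,\]
where $\alpha_q$ is the local density at the prime $q$. The unimodular Jordan component of $K\otimes\Z_q$ has rank $u\geq l-(22-r)=6$. For odd $q$, counting points on the smooth quadric modulo $q$ gives $\alpha_q\leq1+q^{-\lfloor u/2\rfloor}$. An even unimodular $\Z_2$-lattice of rank $u$ represents every value with density at most $(2^{u/2}-1)/(2^{u/2}-2)$. Averaging over the other Jordan components shows that this also bounds $\alpha_2$. Hence $\prod\alpha_q<1.226$, and $\prod\alpha_q<1.04$ if $u\geq10$ for all $q$.

If $D\geq4$, the average is therefore less than $330$. If $D\leq3$, then either $l\geq11$ and $u\geq10$ for all $q$, or $\varepsilon_l\leq\varepsilon_{10}<409$. So the average is less than $559/\sqrt D$, which settles $D=2$ and $D=3$. If $D=1$, then $l=8$, $16$ or $24$, and we have $\varepsilon_8<260$ and $\varepsilon_{24}<95$. The case $l=16$ is $T\cong H^2\oplus E_8$.
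\end{proof}

Put $x_p=\sum\ord_p(\delta)$, summed over the roots $\delta$ of $T$, if $\gamma_p$ has finite order. Put $x_p=0$ for semistable fibres.

\begin{proposition}\label{prop:borcherds}
If $K$ has $R$ roots, then $\sum x_p\leq(24+R)\deg\lambda$. If $T\cong H^2\oplus E_8$, then
\[\sum x_p+\sum_{\textup{type II}}60\,\ell+\sum_{\textup{type III}}70\,|\nu|\leq504\deg\lambda.\]
\end{proposition}

\begin{proof}
Borcherds \cite{Bor} constructed a modular form of weight $12$ and character $\det$ for $\mathrm{II}_{2,26}$, with simple zeros on the hyperplanes orthogonal to roots and no other zeros. Its quasi-pullback $\Psi$ to $T$ is a holomorphic modular form of weight $12+R/2$ \cite{BKPS}. It vanishes on $\delta^\perp$ for every root $\delta$ of $T$, and all of its zeros are rational hyperplanes. As $T$ is the transcendental lattice of a very general fibre, $\Psi$ pulls back to a nonzero section of $\lambda^{12+R/2}$. Its order at $p$ is at least $x_p/2$, which proves the first inequality.

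If $T\cong H^2\oplus E_8$, then $R=480$. At a semistable fibre, consider the Fourier expansion of $\Psi$ at the cusp $e$. It is indexed by vectors $\xi$ in the closed positive cone of $e^\perp/e\cong H\oplus E_8$. Since $\Psi$ is anti-invariant under reflections, no index that occurs is orthogonal to a root. So each is conjugate under the Weyl group to the sum of the Weyl vector and a dominant vector. The Weyl vector has square $1240$, and it has product at least $30$ with every nonzero isotropic vector in the cone. The order of $\Psi$ at $p$ is at least $\min\langle\xi,\nu\rangle$, so it is at least $30\,\ell$ in type II and at least $\sqrt{1240}\,|\nu|>35|\nu|$ in type III.
\end{proof}

\subsection{Roots in the whole K3 lattice}

When monodromy acts on $N$, vanishing cycles need not lie in $T$, and Proposition \ref{prop:borcherds} says nothing about them. To count them we work with the unimodular lattice $\Lambda$ itself. For $v\in\Lambda$ and $B\subset\Lambda$ define
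\[q(v)=-v^2+2\,\frac{\langle v,h\rangle^2}{h^2},\qquad\vartheta(B)=\sum_{v\in B}e^{-\pi q(v)}.\]
The form $q$ is invariant under monodromy, and it is positive definite on the orthogonal complement of any period. If $\gamma_p$ has finite order, put
\[y_p=\frac{e^{2\pi}}{\vartheta(N)}\sum_{v\in\Lambda\setminus N}\ord_p(v)\,e^{-\pi q(v)}.\]
Put $y_p=42\,\ell$ for a fibre of type II and $y_p=60\,|\nu|$ for a fibre of type III.

\begin{proposition}\label{prop:theta}
$\sum y_p\leq e^{2\pi}\deg\lambda$.
\end{proposition}

\begin{proof}
Let $\omega$ be a local generator of $\lambda$ and put $P(v)=2|\langle v,\omega\rangle|^2/\langle\omega,\bar\omega\rangle$. Then $\|v\|^2=q(v)+2P(v)$ is the Hodge norm. With $E_1(x)=\int_x^\infty e^{-u}\,du/u$, consider the non-negative function
\[\Xi=\sum_{v\in\Lambda\setminus N}e^{-\pi q(v)}E_1\bigl(2\pi P(v)\bigr),\]
which is single valued on the complement of the semistable fibres.

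The series converges in $L^1_{\mathrm{loc}}$. Indeed, its terms are at most $e^{-\pi\|v\|^2}\log(1+1/P(v))$. The vectors of $T_\R$ orthogonal to all periods form the sum of the unitary isotypic components of the monodromy representation. This subspace is defined over $\overline{\Q}$ and contains no nonzero rational vector. By Liouville's inequality, the function $\langle v,\omega\rangle$ has supremum at least a fixed negative power of $\|v\|$ on a given disc. These functions lie in a finite dimensional space, so the $L^1$ norm of $\log P(v)$ grows at most logarithmically in $\|v\|$.

Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and let $\kappa=-dd^c\log\langle\omega,\bar\omega\rangle$ be the Chern form of $\lambda$. Let $\eta$ be the $(1,1)$ component of the derivative of $\omega$ in a local coordinate $z$. Then
\[\partial\log P(v)=\frac{\langle v,\eta\rangle}{\langle v,\omega\rangle}\,dz,\qquad\kappa=\frac{i}{2\pi}\,\frac{\|\eta\|^2}{\langle\omega,\bar\omega\rangle}\,dz\wedge d\bar z.\]
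The chain rule and the Poincar\'e-Lelong formula give
\[dd^cE_1\bigl(2\pi P(v)\bigr)=-\Div\langle v,\omega\rangle+e^{-2\pi P(v)}\left(4\pi\frac{|\langle v,\eta\rangle|^2}{\|\eta\|^2}-1\right)\kappa.\]

The key point is the identity
\begin{equation}\label{eq:poisson}
\sum_{v\in\Lambda}e^{-\pi\|v\|^2}\left(4\pi\frac{|\langle v,\eta\rangle|^2}{\|\eta\|^2}-1\right)=0.
\end{equation}
The summand is a Hermite function of degree two, so the Fourier transform multiplies it by $-1$. As $\Lambda$ is unimodular, its dual for the Hodge norm is its image under the involution that is $+1$ on the span of $h,\omega,\bar\omega$ and $-1$ on the complement. This involution preserves the summand, so \eqref{eq:poisson} follows from Poisson summation. The terms with $v\in N$ sum to $-\vartheta(N)$, and we obtain
\begin{equation}\label{eq:green}
dd^c\,\Xi=\vartheta(N)\,\kappa-\sum_{v\in\Lambda\setminus N}e^{-\pi q(v)}\Div\langle v,\omega\rangle.
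\end{equation}

Now consider a semistable fibre. Normalize $\omega$ by $\langle e,\omega\rangle=1$ and put $y=\frac1{4\pi}\log|t|^{-2}$. We bound $\Xi$ from below by keeping only the vectors in $I\oplus N$, for an isotropic sublattice $I\subset T$. In type III take $I=\Z e$. The nilpotent orbit theorem gives $\langle\omega,\bar\omega\rangle\sim2\nu^2y^2$, so
\[\frac{\Xi}{\vartheta(N)}\geq(1+o(1))\,|\nu|\,y\int_\R E_1(2\pi x^2)\,dx=(1+o(1))\sqrt2\,|\nu|\,y.\]
In type II take $I=\Z e+\Z e'$, and let $\sigma$ be the limit of $\langle e',\omega\rangle$. Then $\langle\omega,\bar\omega\rangle\sim4\ell y\,|\operatorname{Im}\sigma|$. So $I$ has covolume asymptotic to $1/(2\ell y)$ for the form $P$, and
\[\frac{\Xi}{\vartheta(N)}\geq(1+o(1))\,2\ell y\int_{\R^2}E_1(2\pi|x|^2)\,dx=(1+o(1))\,\ell y.\]

By \eqref{eq:green}, the function $\Xi/\vartheta(N)+\log\langle\omega,\bar\omega\rangle$ is superharmonic on a punctured disc. It is bounded below, so it extends over the puncture. By these estimates its Riesz mass there is at least $\sqrt2\,|\nu|/4\pi$ or $\ell/4\pi$ respectively, and so at least $e^{-2\pi}y_p$. The form $\kappa$ is integrable with total mass $\deg\lambda$. Integrating \eqref{eq:green} over the complete curve proves the proposition.
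\end{proof}

\begin{lemma}\label{lemma:mixed}
Let $Q_p$ be as in Definition \ref{def:excess}, and suppose that $d=d_N(p)\leq9$. Then $\mu_p\leq(1+4\cdot10^{-6}\cdot3^d)\,y_p$. If $d=0$, then $\mu_p\leq x_p\leq y_p$.
\end{lemma}

\begin{proof}
The roots of $T$ lie in distinct cosets of $N$ and satisfy $\vartheta(\delta+N)=e^{-2\pi}\vartheta(N)$. So $x_p\leq y_p$, and the second statement follows from Lemma \ref{lemma:roots}.

For the first, let $L=Q_p\cap N$. We work in the orthogonal complement of the limit period, where $q$ is Euclidean. Regev and Stephens-Davidowitz \cite{RS} proved that, for any lattice $L$ in a Euclidean space and any vectors $x$ and $x'$,
\[2\,\vartheta(L+x)\,\vartheta(L+x')\leq\vartheta(L)\bigl(\vartheta(L+x+x')+\vartheta(L+x-x')\bigr).\]
Taking $x=\delta$ and summing over $x'\in N/L$ gives
\[\frac{\vartheta(\delta+N)}{\vartheta(N)}\geq\frac{\vartheta(\delta+L)}{\vartheta(L)}.\]
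Every root of $Q_p$ in the coset $\delta+N$ lies in $\delta+L$, and contributes $e^{-2\pi}$ to $\vartheta(\delta+L)$. So Lemma \ref{lemma:roots} gives $y_p\geq\mu_p/\vartheta(L)$.

The lattice $L$ is even, has no roots, and has rank at most $d$. By packing unit balls, it has at most $(1+\sqrt{2j})^d$ vectors with $q=2j$. Hence
\[\vartheta(L)\leq1+\sum_{j\geq2}(1+\sqrt{2j})^d\,e^{-2\pi j}\leq1+4\cdot10^{-6}\cdot3^d.\qedhere\]
\end{proof}

\subsection{The global inequality}

The constant $e^{2\pi}=535.49\ldots$ is too large for our purposes. What saves us is that each fibre missed by Proposition \ref{prop:borcherds} has an excess noticeably smaller than $y_p$.

\begin{theorem}\label{thm:global}
If $\deg\lambda>0$, then
\[\sum_p e_p\leq(480+2r)\deg\lambda.\]
Equality can hold only if $T\cong H^2\oplus E_8$ and there are no semistable singular fibres.
\end{theorem}

\begin{proof}
By \eqref{eq:cbf} and Proposition \ref{prop:theta}, a fibre of type III has $\sqrt2\leq|\nu|<18$. So \eqref{eq:wss} shows that every semistable fibre satisfies
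\begin{equation}\label{eq:cusp}
e_p\leq0.31\,y_p.
\end{equation}

Suppose that $T\cong H^2\oplus E_8$. Then $\Lambda=N\oplus T$. A root of $Q_p$ is orthogonal to $h$ and to the limit period, so both of its components lie in even negative definite lattices. It therefore lies in $N$ or in $T$, and hence in $T$. Thus $e_p\leq x_p$ for all fibres with finite monodromy, and the theorem follows from \eqref{eq:cusp} and the second inequality of Proposition \ref{prop:borcherds}.

In the remaining cases we find $\theta\in[0.31,1]$ such that $e_p\leq\theta y_p$ whenever $d_N(p)>0$. By Lemma \ref{lemma:mixed} and \eqref{eq:cusp}, every fibre then satisfies $e_p\leq(1-\theta)x_p+\theta y_p$. So Propositions \ref{prop:borcherds} and \ref{prop:theta} give
\begin{equation}\label{eq:convex}
\sum e_p\leq\bigl((1-\theta)(24+R)+535.5\,\theta\bigr)\deg\lambda.
\end{equation}
Consider a fibre with $d=d_N(p)>0$ and $e_p=\mu_p-2d>0$. As $\mu_p\leq19$, we have $d\leq9$.

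Suppose that $D=2$. Then $\gamma_p$ acts trivially on the discriminant group of $N$, so $\gamma_p|_N$ extends by the identity on $T$ to an isometry of $\Lambda$. By the Torelli theorem this is induced by a nontrivial symplectic automorphism of a very general fibre, as in \cite[Section 2.3]{DHNT}. Hence $d\geq8$, and Lemma \ref{lemma:mixed} gives $e_p\leq\frac3{19}\mu_p\leq0.31\,y_p$. With $\theta=0.31$ and $R\leq396$, the constant in \eqref{eq:convex} is less than $456$.

Otherwise we may take $R\leq329$. The projection of $Q_p$ to $T_\Q$ is orthogonal to the limit period, so $\mu_p\leq r-2+d$ by Lemma \ref{lemma:roots}. Therefore
\[\frac{e_p}{y_p}\leq(1+4\cdot10^{-6}\cdot3^d)\,\frac{r-2-d}{r-2+d}.\]
The right hand side is largest at $d=1$, so we may take
\[\theta=\max\left\{0.31,\ \frac{r-3}{r-1}+10^{-4}\right\}.\]
The constant in \eqref{eq:convex} is at most $353+182.5\,\theta$, which is either less than $410$ or less than $535.52-365/(r-1)$. The latter is less than $480+2r$, because
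\[2(r-1)+\frac{365}{r-1}\geq2\sqrt{730}>54.\qedhere\]
\end{proof}

\section{Application to Hodge numbers}\label{sect:application}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:local} and \ref{thm:global} and the canonical bundle formula \eqref{eq:cbf},
\[\sum w_p\leq(480+2r)\Bigl(\deg\lambda+\sum b_p\Bigr)=960+4r.\]
This also holds if $\deg\lambda=0$, since then every $e_p$ vanishes. Proposition \ref{prop:betti} now gives $2(h^{1,1}+h^{2,1})+4\leq1008$, which is \eqref{eq:502}.

Suppose that equality holds. Either $\deg\lambda>0$ or some $b_p>0$, so the equality statements in the two theorems show that $T\cong H^2\oplus E_8$ and that every fibre has finite monodromy. A fibre with $b_p=0$ is irreducible by Lemma \ref{lemma:mild}, and it has $d_N(p)=0$ because $Q_p\subset T$. A fibre with $b_p>0$ has $d_N(p)=0$, and it is irreducible unless $(b_p,n_p)=(41/42,241)$. So monodromy acts trivially on $N$, which has rank $10$. If there are $a$ reducible fibres, then
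\[h^{1,1}(X)=11+240\,a,\]
and $a\leq2$ by \eqref{eq:cbf}. The values $a=0,1,2$ give the three pairs of Hodge numbers in the statement.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $X$ be a crepant resolution of a very general hypersurface of degree $84$ in $\WP(1,1,12,28,42)$. Projection to the first two coordinates is a fibration by $(H\oplus E_8)$-polarized K3 surfaces, with $\deg\lambda=2$. Its singular fibres are the $1008$ nodal fibres allowed by Proposition \ref{prop:borcherds}. So $X$ satisfies the hypotheses of Theorem \ref{thm:main}, and its Hodge numbers are $(11,491)$.
\end{ex}

\begin{remark}\label{rem:open}
Proposition \ref{prop:betti} holds for every K3 fibration on a very general Calabi-Yau threefold. What is missing in general is a sharp substitute for Proposition \ref{prop:components} at fibres that have infinite monodromy and are not semistable. The number of components of such a fibre depends on both $b_p$ and the unipotent part of $\gamma_p$, so the two terms of \eqref{eq:cbf} can no longer be treated separately. We have not proved \eqref{eq:502} when these fibres are present.
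\end{remark}

\end{document}
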